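\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,mathrsfs,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\V}{\mathscr{V}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Coch}[1]{\mathrm{C}^{\bullet}(#1;\Bbbk)}
\newcommand{\CAlgcn}{\mathrm{CAlg}^{\geqslant0}_{\Bbbk}}
\newcommand{\ShvCat}{\mathbf{ShvCat}}
\newcommand{\LocSysCat}{\mathbf{LocSysCat}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cSpec}{cSpec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
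\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}
\newtheorem{parag}[equation]{}

\begin{document}
\title{Higher Koszul duality via the bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $(n+1)$-connected space of finite rational type and let $\Bbbk$ be a field of characteristic zero. Pascaleff, Pavia and Sibilla proved that local systems of presentable $\Bbbk$-linear $n$-categories on $X$ are equivalent to quasi-coherent sheaves of $n$-categories on the cospectrum of $\mathrm{C}^{\bullet}(X;\Bbbk)$. We give a short proof of this form of $\mathbb{E}_{n+1}$-Koszul duality, and extend it to arbitrary coefficients. With coefficients, two formal lemmas carry the statement from each categorical level to the next. The induction starts from the fact that a quasi-isomorphism of complexes of vector spaces is a homotopy equivalence.
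\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\renewcommand{\thesubsection}{I.\arabic{subsection}}

This paper gives a new proof of the main theorem of \cite{PPS}, which lifts Koszul duality between the algebras $\mathrm{C}_{\bullet}(\Omega^{n+1}X;\Bbbk)$ and $\Coch{X}$ to an equivalence of $(\infty,n+1)$-categories. We first recall the theorem's background and its existing proof. The statements and an outline of our argument are in Section~\ref{intro:results}.

\subsection{Koszul duality and affinization}

Let $X$ be a pointed simply connected space of finite rational type. Local systems of complexes on $X$ are modules over $\mathrm{C}_{\bullet}(\Omega X;\Bbbk)$. In general they are not the same as modules over the Koszul dual algebra $\Coch{X}$. Pascaleff, Pavia and Sibilla replace this algebra by its coaffine stack
\[
X^{\aff}\coloneqq\cSpec(\Coch{X}),
\]
in the sense of To\"en \cite{Toen} and Lurie \cite{DAG8}. They show that if $X$ is $(n+1)$-connected, then pullback along the affinization map $\aff_X\colon X\to X^{\aff}$ is an equivalence on sheaves of $n$-categories.

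Their proof, which is the only one we know of, has three parts. The case $n=0$ compares the left completions of two $t$-structures, using Koszul duality for ind-coherent modules \cite[\S3.1]{PPS}. The case $n=1$ is the hardest. It relies on Gaitsgory's work on $1$-affineness \cite{Gai}, on the rigidity of a convolution category, and on a full faithfulness theorem proved in turn for Eilenberg--MacLane spaces, their finite products and their infinite products \cite[\S3.3]{PPS}. The cases $n\geqslant2$ follow by monadicity and Stefanich's ambidexterity theorem \cite[\S3.2]{PPS}.

Earlier comparisons between actions of a group and actions of its affinization, above all for the circle, appear in \cite{BN,MRT}. More recently, Iwanari \cite{Iwa} proved a different categorified Koszul duality, for almost Artin $\mathbb{E}_{n+1}$-algebras acting on higher categories with complete $t$-structures. We use none of these comparisons.

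\subsection{Main results}\label{intro:results}

Section~\ref{sec:setup} fixes the definitions and presents $\aff_X$ as a bar construction. Section~\ref{sec:duality} proves the following theorem, which for $n\geqslant1$ is \cite[Theorem C]{PPS}.

\begin{introthm}[Corollaries \ref{cor:main} and \ref{cor:square}]\label{thm:A}
Let $n\geqslant0$, let $\Bbbk$ be a field of characteristic zero, and let $X$ be a pointed $(n+1)$-connected space such that every $\pi_i(X)\otimes\mathbb{Q}$ is finite dimensional. Then
\[
\aff_X^*\colon\ShvCat^n(\cSpec(\Coch{X}))\longrightarrow\LocSysCat^n(X;\Bbbk)
\]
is an equivalence of $(\infty,n+1)$-categories. Both sides are therefore equivalent to sheaves of $n$-categories on the Betti stack of $X$, and to iterated modules over $\mathrm{C}_{\bullet}(\Omega^{n+1}X;\Bbbk)$.
\end{introthm}

We deduce it from a stronger statement, which is easier to prove by induction.

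\begin{introthm}[Theorem \ref{thm:coefficients}]\label{thm:B}
Under the same hypotheses, $\aff_X^*$ is an equivalence on sheaves with coefficients in any presentable $\Bbbk$-linear $(\infty,n+1)$-category.
\end{introthm}

The proof has three steps.
\begin{enumerate}
\item The map $\aff_X$ is the geometric realization of the maps $\aff_Y$ for $Y=(\Omega X)^m$. Any sheaf on $X$ or $X^{\aff}$ becomes constant on the terms of this resolution. So it suffices to compare \emph{morphisms between constant sheaves} on $Y$ and on $Y^{\aff}$ (Lemma~\ref{lem:delooping}).
\item For $n\geqslant1$, duality and the Yoneda lemma reduce this comparison to Theorem~\ref{thm:B} for $Y$ at level $n-1$ (Lemma~\ref{lem:duality}).
\item For $n=0$, the comparison is linear algebra (Proposition~\ref{prop:base}).
\end{enumerate}
In particular, $n=1$ needs no separate treatment. The argument involves no $1$-affineness, rigidity or completion of $t$-structures, and the classical case $n=0$ is proved along with the others.

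Several ingredients come from earlier work. Induction through $\Omega X$ by means of the Eilenberg--Moore theorem is the strategy of \cite{PPS} for $n\geqslant2$. There too a limit is exchanged for a colimit in order to commute it with a tensor product, and Lemma~\ref{lem:duality} is a variant of that device. Computing sheaves on a classifying stack from the bar construction is standard, see \cite[\S10]{Gai} and \cite{MRT}, and the observation on totalizations behind Lemma~\ref{lem:delooping} is folklore in descent theory. Presentations of coaffine stacks by simplicial affine schemes go back to \cite{Toen} and \cite[\S4.4]{DAG8}. Our contribution is to compare only constant objects and to allow coefficients from level zero onwards, which together make the inductive step formal.

\subsection{Future directions}

It is asked in \cite{PPS} what happens in positive characteristic. We do not answer this question. Our proof uses characteristic zero only in Lemma~\ref{lem:bar} and Proposition~\ref{prop:base}, and neither of these involves $(\infty,n)$-categories for $n\geqslant2$.

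\subsection*{Notations and conventions}
\begin{itemize}
\item ``Category'' means $(\infty,1)$-category and ``$n$-category'' means $(\infty,n)$-category. Categories and their mapping spaces may be large. The space of objects of $\mathscr{C}$ is $\mathscr{C}^{\simeq}$.
\item The field $\Bbbk$ has characteristic zero, and $\CAlgcn$ is the category of connective commutative $\Bbbk$-algebras.
\item A \emph{cocompletely symmetric monoidal category} $\V$ has small colimits, and its tensor product preserves them in each variable. A \emph{$\V$-module} is a cocomplete category with an action of $\V$ that preserves small colimits in each variable.
\item We write $|-|$ for geometric realization, $\Tot$ for totalization and $(-)^{\vee}$ for duals. The $(n+1)$-categories $\ShvCat^n$ and $\LocSysCat^n$ are written with a prefix $(n+1)$ in \cite{PPS}.
\end{itemize}

\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

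\section{General setup}\label{sec:setup}

We recall what is needed about higher categories in Section~\ref{sec:higher}, and about affinization in Section~\ref{sec:affinization}.

\subsection{Recollections on sheaves of higher categories}\label{sec:higher}

\begin{parag}
A \emph{prestack} is an accessible functor from $\CAlgcn$ to spaces, or equivalently a small colimit of affine schemes $\Spec R$. Prestacks form the free cocompletion of the category of affine schemes under small colimits. Hence any functor $F$ from $\CAlgcn$ to a category with small limits extends uniquely to a contravariant functor on prestacks that sends small colimits to limits, namely
\[
F(\Y)=\lim_{\Spec R\to\Y}F(R).
\]
We say that $F$ \emph{inverts} a map $f$ of prestacks if $F(f)$ is an equivalence.

We regard a space $X$ as a constant prestack, that is, as the colimit over $X$ of the final prestack $\Spec\Bbbk$. If $F$ takes values in categories, then $F(X)=\Fun(X,F(\Bbbk))$.
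\end{parag}

\begin{parag}
Let $\V_n$ be the category of presentable $\Bbbk$-linear $n$-categories \cite[\S5]{Ste20}. Thus $\V_0=\Mod_{\Bbbk}$, and $\V_{n+1}$ is the full subcategory of $\V_n$-modules on the $\kappa_0$-compact objects, where $\kappa_0$ is the first large cardinal. It is cocompletely symmetric monoidal under $\otimes_{\V_n}$, and it contains $\Mod_A(\V_n)$ for every commutative algebra $A$ in $\V_n$. The objects of $\V_1$ are the usual presentable $\Bbbk$-linear categories. For $n\geqslant1$ the unit $\mathbf{1}$ of $\V_n$ is the free module $\V_{n-1}$, so
\begin{equation}\label{eq:core}
\Map_{\V_n}(\mathbf{1},E)\simeq E^{\simeq}\qquad\text{for }E\in\V_n.
\end{equation}
For $R\in\CAlgcn$, define commutative algebras $\OO_n(R)$ in $\V_n$ by
\[
\OO_0(R)\coloneqq R,\qquad\OO_{n+1}(R)\coloneqq\Mod_{\OO_n(R)}(\V_n).
\]
They are functorial in $R$ by extension of scalars, and $\OO_n(\Bbbk)=\mathbf{1}$. The category $\OO_{n+1}(R)$ is that of presentable $R$-linear $n$-categories.
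\end{parag}

\begin{fact}[{\cite[Theorem 4.8.4.6 and Remark 4.8.4.8]{HA}}]\label{fact:modules}
Let $A$ be a commutative algebra in a cocompletely symmetric monoidal category $\V$.
\begin{enumerate}
\item For every $\V$-module $\D$ there is a natural equivalence $\Mod_A(\V)\otimes_{\V}\D\simeq\Mod_A(\D)$.
\item The $\V$-module $\Mod_A(\V)$ is dualizable, and is its own dual.
\end{enumerate}
In particular, $\OO_n(R)$ is dualizable in $\V_n$ for every $n\geqslant1$.
\end{fact}

\begin{defn}\label{def:shvcat}
For a prestack $\Y$ and a space $X$, set
\[
\ShvCat^n(\Y)\coloneqq\OO_{n+1}(\Y),\qquad
\LocSysCat^n(X;\Bbbk)\coloneqq\OO_{n+1}(X)=\Fun(X,\V_n).
\]
The limits are taken in $\V_n$-modules, so they are computed on underlying categories. A $\V_n$-module is regarded as an $(n+1)$-category through the realization functor of \cite{Ste20}.
\end{defn}

\begin{remark}\label{rem:limits}
In \cite{PPS} these limits are taken in the full subcategory $\V_{n+1}$. This makes no difference. A limit exists in $\V_{n+1}$ exactly when the limit of $\V_n$-modules lies in $\V_{n+1}$, and then the two agree; see \cite[\S1]{Aoki}. Limits indexed by a space do exist \cite[\S5.5]{Ste20}, and for $\Y=X^{\aff}$ existence will follow from our proof.
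\end{remark}

\subsection{Koszul spaces and their affinizations}\label{sec:affinization}

\begin{parag}
For a commutative $\Bbbk$-algebra $A$, not necessarily connective, $\cSpec A$ is the prestack $R\mapsto\Map_{\mathrm{CAlg}_{\Bbbk}}(A,R)$. The functor $\cSpec$ sends colimits to limits. For a space $X$ we put $X^{\aff}\coloneqq\cSpec(\Coch{X})$. Evaluation of cochains at points gives a natural map of prestacks
\[
\aff_X\colon X\longrightarrow X^{\aff}.
\]
By construction, the composite $\Coch{X}\to\OO_0(X^{\aff})\to\OO_0(X)=\Coch{X}$ is the identity.
\end{parag}

\begin{defn}
For $n\geqslant1$, a space $X$ is \emph{$n$-Koszul} if it is $n$-connected and every $\pi_i(X)\otimes\mathbb{Q}$ is finite dimensional.
\end{defn}

This is the definition of \cite{PPS}, whose nilpotence condition is automatic for $n\geqslant1$. If $X$ is pointed and $(n+1)$-Koszul, then every finite power $(\Omega X)^m$ is $n$-Koszul. We need the following classical results, for which see \cite{FHT}; for (2) see also \cite[Corollary 1.1.10]{DAG13}.

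\begin{fact}\label{fact:rational}
Let $X$ be a pointed $1$-Koszul space and let $G=\Omega X$.
\begin{enumerate}
\item (Serre, Hopf.) The $\Bbbk$-homologies of $X$ and $G$ are finite dimensional in each degree. The algebra $\mathrm{H}^*(G;\Bbbk)$ is free graded commutative on generators of positive degree.
\item (Eilenberg--Moore, K\"unneth.) The canonical maps $\Bbbk\otimes_{\Coch{X}}\Bbbk\to\Coch{G}$ and $\Coch{G}^{\otimes m}\to\Coch{G^m}$ are equivalences.
\item (Sullivan.) The algebra $\Coch{X}$ is the colimit of a sequence $\Bbbk=B_1\to B_2\to\cdots$ in which $B_i\simeq B_{i-1}\otimes_{\Sym(M_i[-i-1])}\Bbbk$ for a vector space $M_i$, for each $i\geqslant2$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:bar}
Let $X$ be a pointed $1$-Koszul space, let $G=\Omega X$, and let $G^{\bullet}$ be the \v{C}ech nerve of $*\to X$. Then $\aff_X$ is the geometric realization, in prestacks, of the simplicial map $\aff_{G^{\bullet}}\colon G^{\bullet}\to(G^{\bullet})^{\aff}$.
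\end{lemma}

\begin{proof}
By Fact~\ref{fact:rational}(2), $(G^{\bullet})^{\aff}$ is the \v{C}ech nerve of $\Spec\Bbbk\to X^{\aff}$. Fibre products and colimits of prestacks are computed objectwise, and the \v{C}ech nerve of a point in a connected space realizes to that space. So it suffices to show that $X^{\aff}(R)$ is connected for every $R\in\CAlgcn$.

Fact~\ref{fact:rational}(3) gives fibre sequences
\[
\Map(B_i,R)\longrightarrow\Map(B_{i-1},R)\longrightarrow\Map_{\Mod_{\Bbbk}}(M_i[-i-1],R),\qquad i\geqslant2.
\]
The last space is $i$-connected because $R$ is connective. By induction, every $\Map(B_i,R)$ is simply connected. The limit $X^{\aff}(R)$ of this tower is then connected, by the Milnor sequence.
\end{proof}

\section{Categorified Koszul duality with coefficients}\label{sec:duality}

Section~\ref{sec:formal} contains the two lemmas that drive the induction, which is carried out in Section~\ref{sec:induction}. Its starting point is proved in Section~\ref{sec:base}, and Theorem~\ref{thm:A} is deduced in Section~\ref{sec:consequences}.

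\subsection{Delooping and duality}\label{sec:formal}

Let $F$ be a functor from $\CAlgcn$ to categories. For $c\in F(\Bbbk)$, write $c_R\in F(R)$ and $c_{\Y}\in F(\Y)$ for its pullbacks. Objects equivalent to these are called \emph{constant}. For $c,d\in F(\Bbbk)$, put
\[
F_{c,d}(R)\coloneqq\Map_{F(R)}(c_R,d_R).
\]
Mapping spaces in a limit of categories are limits of mapping spaces. Hence $F_{c,d}(\Y)\simeq\Map_{F(\Y)}(c_{\Y},d_{\Y})$, naturally in the prestack $\Y$.

\begin{lemma}\label{lem:delooping}
Let $X$ be a pointed $1$-Koszul space and let $G=\Omega X$. Suppose that $F_{c,d}$ inverts $\aff_{G^m}$ for all $c,d\in F(\Bbbk)$ and all $m\geqslant0$. Then $F$ inverts $\aff_X$.
\end{lemma}

\begin{proof}
Let $F'(\Y)\subseteq F(\Y)$ be the full subcategory of constant objects. These subcategories are preserved by all pullback functors. If $\Y_{\bullet}$ is a simplicial prestack with $\Y_0=\Spec\Bbbk$, then the fully faithful functor
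\[
\Tot F'(\Y_{\bullet})\longrightarrow\Tot F(\Y_{\bullet})=F(|\Y_{\bullet}|)
\]
is an equivalence. Indeed, each component of an object of the target is a pullback of its $0$-th component, and so is constant.

By Lemma~\ref{lem:bar}, the functor $F(\aff_X)$ is therefore the totalization of the functors $F'((G^m)^{\aff})\to F'(G^m)$. These are essentially surjective by the definition of $F'$, and fully faithful by hypothesis.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $\V$ be a cocompletely symmetric monoidal category, let $T\colon\CAlgcn\to\V$ be a functor with dualizable values, and let $f$ be a map of prestacks. Suppose that $R\mapsto\Map_{\V}(\mathbf{1},T(R)\otimes E)$ inverts $f$ for every $E\in\V$. Then $R\mapsto\Map_{\D}(c,T(R)\otimes d)$ inverts $f$ for every $\V$-module $\D$ and all $c,d\in\D$.
\end{lemma}

\begin{proof}
Let $L$ be the colimit-preserving functor from prestacks to $\V$ that extends $\Spec R\mapsto T(R)^{\vee}$. There is an equivalence, natural in $\Y$,
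\begin{equation}\label{eq:corepresent}
\lim_{\Spec R\to\Y}\Map_{\D}(c,T(R)\otimes d)\simeq\Map_{\D}(L(\Y)\otimes c,d),
\end{equation}
because the two sides agree on affine schemes by duality, and both send small colimits to limits. Take $\D=\V$, $c=\mathbf{1}$ and $d=E$. The hypothesis then says that $\Map_{\V}(L(f),E)$ is an equivalence for every $E$. By the Yoneda lemma $L(f)$ is an equivalence, and the conclusion follows from \eqref{eq:corepresent}.
\end{proof}

\subsection{Induction on the categorical level}\label{sec:induction}

\begin{theorem}\label{thm:coefficients}
Let $n\geqslant0$, let $X$ be a pointed $(n+1)$-Koszul space, and let $\D\in\V_{n+1}$. Then the category-valued functor $R\mapsto\OO_{n+1}(R)\otimes\D$ inverts $\aff_X$. That is,
\[
\aff_X^*\colon\lim_{\Spec R\to X^{\aff}}\bigl(\OO_{n+1}(R)\otimes\D\bigr)\longrightarrow\Fun(X,\D)
\]
is an equivalence of categories.
\end{theorem}

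The induction starts from the following proposition, which we prove in Section~\ref{sec:base}.

\begin{proposition}\label{prop:base}
Let $Y$ be the loop space of a pointed $1$-Koszul space, and let $d$ be an object of a presentable $\Bbbk$-linear category $\D$. Then the $\D$-valued functor $R\mapsto R\otimes d$ inverts $\aff_Y$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:coefficients}]
We use induction on $n$, for all $X$ and $\D$ at once. Put $F(R)=\OO_{n+1}(R)\otimes\D$, so that $F(\Bbbk)=\D$. By Fact~\ref{fact:modules}(1) we have $F(R)\simeq\Mod_{\OO_n(R)}(\D)$, and $c_R$ is the free module $\OO_n(R)\otimes c$. Thus
\[
F_{c,d}(R)\simeq\Map_{\D}(c,\OO_n(R)\otimes d).
\]
By Lemma~\ref{lem:delooping}, it suffices to show that this functor inverts $\aff_Y$ for $Y=(\Omega X)^m=\Omega(X^m)$.

If $n=0$, this follows from Proposition~\ref{prop:base}, since $\Map_{\D}(c,-)$ preserves limits.

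If $n\geqslant1$, then $Y$ is $n$-Koszul. By induction, the category-valued functor $R\mapsto\OO_n(R)\otimes E$ inverts $\aff_Y$ for every $E\in\V_n$. Passing to spaces of objects preserves limits, so by \eqref{eq:core} the functor $R\mapsto\Map_{\V_n}(\mathbf{1},\OO_n(R)\otimes E)$ also inverts $\aff_Y$. Each $\OO_n(R)$ is dualizable by Fact~\ref{fact:modules}(2), so Lemma~\ref{lem:duality} with $T=\OO_n$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:base}}\label{sec:base}

The functor $-\otimes d$ need not commute with totalizations, and we shall not ask it to. We use homotopy invariance instead.

\begin{parag}\label{par:homotopy}
Over a field, a quasi-isomorphism of complexes is a chain homotopy equivalence. By the Dold--Kan correspondence \cite[\S8.4]{Wei}, a quasi-isomorphism of simplicial or cosimplicial vector spaces is therefore a simplicial or cosimplicial homotopy equivalence. Such homotopies are preserved by any functor applied levelwise, and $\Tot$ sends cosimplicial homotopy equivalences to equivalences. Hence the functors
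\[
U^{\bullet}\mapsto\Tot(U^{\bullet}\otimes d),\qquad
N_{\bullet}\mapsto\Tot(N_{\bullet}^{\vee}\otimes d),\qquad
N_{\bullet}\mapsto\Tot(d^{N_{\bullet}})
\]
send quasi-isomorphisms to equivalences in $\D$. Here $U^{\bullet}$ is a cosimplicial vector space, $N_{\bullet}$ is a simplicial one, and $d^{N}$ denotes the cotensor of $d$ by $N$.
\end{parag}

\begin{proof}[Proof of Proposition \ref{prop:base}]
\emph{Step 1: a simplicial model of $Y^{\aff}$.} By Fact~\ref{fact:rational}(1), a choice of cocycles representing free generators of the cohomology gives an equivalence $\Sym W\simeq\Coch{Y}$. Here $W$ is a graded vector space in positive cohomological degrees, finite dimensional in each degree. Let $U^{\bullet}$ be the cosimplicial vector space corresponding to $W$ under Dold--Kan. Each $U^m$ is finite dimensional, $\Tot U^{\bullet}\simeq W$, and $|(U^{\bullet})^{\vee}|\simeq W^{\vee}$. Put $A^{\bullet}=\Sym U^{\bullet}$. We claim that the coaugmentation $\Sym W\to A^{\bullet}$ induces equivalences
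\begin{equation}\label{eq:model}
\Coch{Y}\xrightarrow{\ \simeq\ }\Tot A^{\bullet}
\qquad\text{and}\qquad
|\Spec A^{\bullet}|\xrightarrow{\ \simeq\ }Y^{\aff}.
\end{equation}
The first holds because totalization of cosimplicial vector spaces commutes with $\Sym$. Indeed, it commutes with direct sums, with tensor products by Eilenberg--Zilber, and with coinvariants of finite groups in characteristic zero. The second map, evaluated on $R\in\CAlgcn$, is the composite
\[
\bigl|\Omega^{\infty}((U^{\bullet})^{\vee}\otimes R)\bigr|\longrightarrow\Omega^{\infty}(W^{\vee}\otimes R)\longrightarrow\Map_{\Mod_{\Bbbk}}(W,R).
\]
The left arrow is an equivalence because $\Omega^{\infty}$ preserves geometric realizations of connective spectra \cite[Proposition 1.4.3.9]{HA}. On $\pi_j$ the right arrow is the map
\[
\bigoplus_{i\geqslant1}(W^i)^{\vee}\otimes\pi_{j-i}R\longrightarrow\prod_{i\geqslant1}\mathrm{Hom}(W^i,\pi_{j-i}R).
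\]
This is bijective, since each $W^i$ is finite dimensional and the terms with $i>j$ vanish.

\emph{Step 2: a simplicial model of $\aff_Y$.} The map $\aff_Y$ amounts to a map of spaces $Y\to Y^{\aff}(\Bbbk)\simeq|(\Spec A^{\bullet})(\Bbbk)|$. The simplicial set $(\Spec A^{\bullet})(\Bbbk)=(U^{\bullet})^{\vee}$ is a simplicial group, hence a Kan complex. So if $Y_{\bullet}$ is a simplicial set representing $Y$, then $\aff_Y$ is the realization of a simplicial map $Y_{\bullet}\to\Spec A^{\bullet}$. On functions this gives a cosimplicial map
\[
\varphi\colon A^{\bullet}\longrightarrow\Bbbk^{Y_{\bullet}}.
\]
The composite of $\Tot\varphi$ with the first equivalence in \eqref{eq:model} is the identity of $\Coch{Y}$, by the definition of $\aff_Y$. Thus $\varphi$ is a quasi-isomorphism.

\emph{Step 3: coefficients.} Let $N_{\bullet}=\Bbbk[Y_{\bullet}]$, so that $N_m^{\vee}=\Bbbk^{Y_m}$ and $d^{N_m}=\prod_{Y_m}d$. By Step 2, the functor $R\mapsto R\otimes d$ sends $\aff_Y$ to the composite
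\[
\Tot(A^{\bullet}\otimes d)\xrightarrow{\ \varphi\ }\Tot(N_{\bullet}^{\vee}\otimes d)\longrightarrow\Tot(d^{N_{\bullet}}).
\]
The first arrow is an equivalence by \ref{par:homotopy}. The second is defined for every simplicial vector space $N_{\bullet}$ and is natural in it. By \ref{par:homotopy} again, we may replace $N_{\bullet}$ by the simplicial vector space corresponding to its homology $\mathrm{H}_*(Y;\Bbbk)$ with zero differential. That one is finite dimensional at each level by Fact~\ref{fact:rational}(1). For finite-dimensional $N$, the map $N^{\vee}\otimes d\to d^N$ is an equivalence.
\end{proof}

\subsection{Consequences of Theorem \ref{thm:coefficients}}\label{sec:consequences}

\begin{corollary}\label{cor:main}
Let $n\geqslant0$ and let $X$ be a pointed $(n+1)$-Koszul space. Then
\[
\aff_X^*\colon\ShvCat^n(X^{\aff})\longrightarrow\LocSysCat^n(X;\Bbbk)
\]
is an equivalence of presentable $\Bbbk$-linear $(n+1)$-categories, natural in $X$.
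\end{corollary}

\begin{proof}
By Definition~\ref{def:shvcat}, $\aff_X^*$ is a map of $\V_n$-modules, natural in $X$. Its underlying functor is an equivalence by Theorem~\ref{thm:coefficients} with $\D=\V_n$, the unit of $\V_{n+1}$. So it is an equivalence of $\V_n$-modules, and hence of the associated $(n+1)$-categories. The target lies in $\V_{n+1}$ by Remark~\ref{rem:limits}, so the source does too.
\end{proof}

\begin{parag}\label{par:edges}
Theorem C of \cite{PPS} also places this equivalence in a square. The square uses two known descriptions of local systems, neither of which involves $X^{\aff}$ or was used above.
\begin{enumerate}
\item The functor $\ShvCat^n$ is an \'etale sheaf. This is classical for $n=0$; see \cite[Theorem 1.5.7]{Gai} for $n=1$ and \cite[Corollary 14.3.5]{Ste21} for $n\geqslant2$. It therefore inverts the map from $X$ to its sheafification, the Betti stack $X_{\mathrm{B}}$.
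\item For $X$ pointed and $n$-connected, monodromy identifies $\LocSysCat^n(X;\Bbbk)$ with the $(n+1)$-category $\mathbf{LMod}^n_{\mathrm{C}_{\bullet}(\Omega^{n+1}X;\Bbbk)}$ of iterated modules \cite[Theorem 3.2.24]{PPSmon}.
\end{enumerate}
\end{parag}

\begin{corollary}\label{cor:square}
For $X$ as in Corollary~\ref{cor:main}, there is a commutative square of equivalences of $(n+1)$-categories
\[
\begin{tikzcd}
\mathbf{LMod}^n_{\mathrm{C}_{\bullet}(\Omega^{n+1}X;\Bbbk)} & \ShvCat^n(X^{\aff})\arrow[l]\arrow[d]\\
\LocSysCat^n(X;\Bbbk)\arrow[u] & \ShvCat^n(X_{\mathrm{B}}).\arrow[l]
\end{tikzcd}
\]
\end{corollary}

\begin{proof}
The functor $R\mapsto R$ is an \'etale hypersheaf, hence so is $X^{\aff}$. Thus $\aff_X$ factors as $X\to X_{\mathrm{B}}\to X^{\aff}$. Pullback along these maps gives the bottom and right arrows, and their composite is the equivalence of Corollary~\ref{cor:main}. The bottom and left arrows are equivalences by \ref{par:edges}, so the right arrow is one as well. The top arrow is the composite of the other three.
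\end{proof}

\begin{remark}
In \cite{PPS}, Betti stacks are formed in hypercomplete sheaves. This convention affects only the lower right corner of the square. Corollary~\ref{cor:square} still holds, because $\ShvCat^n$ is hypercomplete, as we now check.

For $\D\in\ShvCat^{n+1}(\Spec R)$, the functor $S\mapsto\OO_{n+1}(S)\otimes_{\OO_{n+1}(R)}\D$ on connective $R$-algebras is an \'etale sheaf, by descent for $\ShvCat^{n+1}$. We claim that it is hypercomplete for all $n$, $R$ and $\D$. A sheaf of categories is hypercomplete as soon as its sheaves of morphisms are, since the map to its hypercompletion is then fully faithful and locally essentially surjective. Run the induction of Section~\ref{sec:induction} with this observation in place of Lemma~\ref{lem:delooping}, and with Lemma~\ref{lem:duality} over the base $R$, where its proof is unchanged. We are reduced to showing that $d\simeq\Tot(S^{\bullet}\otimes_Rd)$, for an affine \'etale hypercover $R\to S^{\bullet}$ and an object $d$ of a presentable $R$-linear category.

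By flat hyperdescent for discrete modules, the cofibre of the map from $R$ to the partial totalization $\Tot_mS^{\bullet}$ is $P_m[-m]$ with $P_m$ flat. Like the \'etale algebras $S^i$, the module $P_m$ is countably presented. It is therefore a sequential colimit of finite free modules, and $\mathrm{Ext}^2_R(P_{m+2},P_m)=0$. So every transition map $P_{m+2}[-m-2]\to P_m[-m]$ is null. This remains true after tensoring with $d$, and the resulting tower has limit zero.
\end{remark}

\end{document}
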